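\documentclass[oneside,letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\tfrak}{\mathfrak t}
\newcommand{\dd}{\mathrm d}
\newcommand{\iMaslov}{\mathrm i_{\mathrm{Maslov}}}
\newcommand{\Sfar}{S_{\mathrm{far}}}
\newcommand{\Sthin}{S_{\mathrm{thin}}}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ncal}{\mathcal N}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\title[Morse Theory outside Rotating Black Holes]
{Morse Theory for Geodesics in the Exterior of Rotating Black Holes}
\author{Claude}
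\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the exterior of a stationary axisymmetric black hole, ergoregion
included, is geodesically connected, and that the geodesics between two non
conjugate events, graded by their Maslov index, satisfy the Morse relations of
the loop space. The dimension and the number of bifurcate horizons are
arbitrary, an extremal horizon is allowed, and neither field equations nor
integrability are used. The result applies to the Kerr--Newman and Kerr--de
Sitter families and to black rings. The proof rests on a variational principle
of finite Morse index for semi-Riemannian manifolds with commuting Killing
fields, which needs no nondegeneracy or rank condition on the fields.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The geodesics between two points of a complete Riemannian manifold are governed
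by three classical theorems. There is at least one (Hopf--Rinow), they are
counted by the homology of the loop space (Morse), and there are infinitely many
if the manifold is not contractible (Serre). For an indefinite metric all three
statements can fail. The action functional is then unbounded in both directions
and its critical points have infinite Morse index, so the usual proofs do not
even start. A central problem of the variational theory of Lorentzian geodesics
has been to recover these theorems for the spacetimes of General Relativity; see
the book \cite{Ma} and the survey \cite{CSsurvey}.

The problem is well understood when there is an everywhere timelike Killing
field. Its conservation law eliminates the negative directions of the action
\cite{BFG1, GP}, and one obtains geodesic connectedness \cite{CFS} and Morse
relations in which the Maslov index replaces the Morse index \cite{GMPT}. The
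existence question for an everywhere causal Killing field was recently settled
in \cite{BC}. Piccione and Tausk \cite{PT} studied the situation in which no
single Killing field need be timelike, but several commuting ones span a
distribution that contains a maximal negative distribution. They computed the
index of the constrained action as a difference of two Maslov indices, and they
derived Morse relations for manifolds of G\"odel type. As in \cite{CS}, these
relations require the constraint to be uniformly nondegenerate along
\emph{every} curve.

The most important spacetimes with this kind of symmetry are the rotating black
holes, and they have remained outside the theory for three reasons. In the
ergoregion the stationary Killing field is spacelike, so the constraint can
degenerate. On the rotation axis the Killing fields are linearly dependent. At
the horizon the exterior is incomplete. The ergoregion cannot simply be
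discarded, because the stationary part of the Kerr spacetime is not geodesically
connected \cite{FS1}. Variational methods have succeeded for \emph{static} black
holes \cite{BFG2}, and for light rays from an event to a worldline in the
Kerr--Newman spacetime \cite{HP}. The Morse complex of \cite{AM} needs no
symmetry, but it is built under convexity assumptions on a spatially compact
splitting. The closest earlier result is that of Flores and S\'anchez
\cite{FS2}, who proved that the exterior of the subextremal Kerr black hole is
geodesically connected. They apply degree theory to the separated geodesic
equations, so their proof depends on the complete integrability of that metric.
To our knowledge, Morse relations for the geodesics between two events were not
known for any black hole with an ergoregion.

In this paper we prove the theorems of Hopf--Rinow, Morse and Serre for a general
class of black hole exteriors (Theorem~\ref{thm:main}). We assume that
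$\R\times\T$ acts by isometries with timelike orbits, where $\T$ is a torus of
dimension $d$, and that there is a $\T$-invariant spacelike slice ending at
horizons and at asymptotic regions (Definition~\ref{def:exterior}). We show that
\emph{any} two events of such a spacetime $M$ are joined by a geodesic that stays
in $M$, and by infinitely many if $M$ is not contractible. If the events are not
conjugate and $n_i$ is the number of geodesics of Maslov index $i$ between them,
then
\[
\sum_{i\ge-d}n_i\lambda^i=\mathfrak P_\lambda(\Omega M;\K)+(1+\lambda)Q(\lambda),
\]
where $\mathfrak P_\lambda(\Omega M;\K)$ is the Poincar\'e series of the loop
space and $Q$ has nonnegative coefficients. We also bound the lengths of the
geodesics so obtained. For instance, their number grows exponentially with the
length outside a black ring. We do not treat anti-de Sitter ends, several
extremal horizons with different angular velocities, or ergoregions without
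rotational symmetry.

The proof has three steps. First, instead of imposing the conservation laws as a
constraint, we add the squares of the conserved momenta to the Hamiltonian. This
is Cheeger's deformation \cite{Ch}, and here it turns the metric into a
Riemannian one. At the cost of finitely many new variables we get a smooth
functional whose Morse index is the Maslov index plus a \emph{constant}, with no
singularity in the ergoregion or on the axis. Second, although this functional is
not bounded below, we show that it satisfies the Palais--Smale condition, and we
compute its homology by switching off the rotation. Continuation arguments of
this sort go back to Conley and Floer, and one is used for Lorentzian geodesics
in \cite{AM}. Third, we replace the horizons and the ends by cylinders, and we
prove that the continuation changes the action by a bounded factor, uniformly in
this approximation. This uniformity allows the Morse relations to pass to the
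limit.

The three steps are carried out in Sections~\ref{sec:index}, \ref{sec:cyl} and
\ref{sec:morse} respectively. Section~\ref{sec:bh} contains the applications to
black holes.

\section{The Index Theorem}\label{sec:index}

We first fix some notation. Curves are defined on $[0,1]$, and homology is taken
with coefficients in an arbitrary field $\K$. For a semi-Riemannian manifold
$(M,g)$, we write $g^*$ for the dual metric, $\Omega_{pq}(M)$ for the Hilbert
manifold of $H^1$ curves from $p$ to $q$, and
\[
E(z)=\frac12\int_0^1g(z',z')\,\dd s
\]
for the action. The index of a symmetric bilinear form is denoted by $n_-$.

Let $\gamma$ be a geodesic that starts orthogonally to a nondegenerate
submanifold $\Pcal$. The linearized geodesic flow on $T^*M$ carries the tangent
space of the conormal bundle of $\Pcal$ to a curve $\mathcal L(s)$ of Lagrangian
subspaces. The multiplicity of $\gamma(s)$ as a $\Pcal$-focal point is the
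dimension of the intersection of $\mathcal L(s)$ with the vertical subspace. If
$\gamma(1)$ is not focal, the \emph{Maslov index} $\iMaslov(\gamma,\Pcal)$ is the
intersection number of $\mathcal L|_{[\varepsilon,1]}$ with the Maslov cycle of
the vertical subspace, for small $\varepsilon>0$. We use the sign convention of
\cite{PT}, for which it equals the Morse index in the Riemannian case, and we
omit $\Pcal$ when it is a point.

We will use the following special case of \cite[Theorem~4.2 and
Remark~4.3]{PT}, in which the reduced Maslov index of that paper is zero.

\begin{teo}[Piccione--Tausk]\label{thm:PT}
Let $(M,h)$ be a Riemannian manifold and give $M\times\R^r$ the metric
$\tilde g=h-|\dd u|^2$. Let $\Pcal$ be a nondegenerate submanifold and
$\tilde q$ a point of $M\times\R^r$. The $H^1$ curves $(w,u)$ from $\Pcal$ to
$\tilde q$ with $u'$ constant form a Hilbert manifold $\Ncal$. The critical
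points of the action on $\Ncal$ are the geodesics $\tilde\gamma$ that start
orthogonally to $\Pcal$. The nullity of $\tilde\gamma$ is the multiplicity of
$\tilde q$ as a focal point. If it is zero, the Morse index of $\tilde\gamma$ is
$\iMaslov(\tilde\gamma,\Pcal)+n_-\big(\tilde g|_{T_{\tilde\gamma(0)}\Pcal}\big)$.
\qed
\end{teo}

Now let $(M,g)$ have index $k$, and let $Y_1,\dots,Y_r$ be commuting complete
Killing fields. They may vanish or be linearly dependent. For $a\in\R^r$ we set
$Y_a=\sum a_iY_i$, and we denote by $\Phi_a$ the time one map of $Y_a$. The
\emph{momentum} of $\theta\in T^*M$ is
$\mu(\theta)=\big(\theta(Y_1),\dots,\theta(Y_r)\big)$.

\begin{defin}\label{def:dominate}
The fields $Y_i$ \emph{dominate} $g$ if the quadratic form
\begin{equation}\label{eq:h}
h^*(\theta,\theta)=g^*(\theta,\theta)+|\mu(\theta)|^2
\end{equation}
is positive definite. It is then dual to a Riemannian metric $h$, for which the
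$Y_i$ are again Killing fields.
\end{defin}

\begin{lem}\label{lem:dominate}
If the span of the $Y_i$ contains a maximal negative subspace at each point of a
compact set, then the fields $\kappa Y_i$ dominate $g$ on that set for all large
$\kappa$. This holds uniformly for compact families of metrics and fields.
\end{lem}

\begin{proof}
The hypothesis implies that $g^*$ is positive definite on the kernel of $\mu$.
Hence $|\mu|$ has a positive minimum on the compact set of covectors that have
unit length in an auxiliary metric and satisfy $g^*(\theta,\theta)\le0$.
\end{proof}

For dominating fields we define a smooth functional on $\Omega_{pq}(M)\times\R^r$
by
\begin{equation}\label{eq:F}
F(z,a)=\frac12\int_0^1h(z'+Y_a,z'+Y_a)\,\dd s-\frac12|a|^2.
\end{equation}
It is convenient to attach to $(z,a)$ the curve
\begin{equation}\label{eq:w}
w(s)=\Phi_{(s-1)a}\big(z(s)\big),
\end{equation}
which joins $\Phi_{-a}(p)$ to $q$. Then
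$F=\frac12\int_0^1h(w',w')\,\dd s-\frac12|a|^2$. In particular, the Hessian of
$F$ at a critical point is a compact perturbation of a positive isomorphism.

\begin{teo}[index theorem]\label{thm:index}
Assume that $Y_1,\dots,Y_r$ dominate $g$.
\begin{enumerate}
\item The critical points of $F$ are the pairs $(\gamma,a)$ where $\gamma$ is a
geodesic of $g$ from $p$ to $q$ and $a_i=g(\gamma',Y_i)$. For such a pair,
$F(\gamma,a)=E(\gamma)$.
\item The nullity of $(\gamma,a)$ is the multiplicity of $q$ as a conjugate point
along $\gamma$. If it is zero, then
\[
n_-\big(\dd^2F(\gamma,a)\big)=\iMaslov(\gamma)+r-k.
\]
\item If $g$ and the $Y_i$ depend smoothly on a parameter $\tau$, then
$\partial_\tau F(\gamma,a)=\partial_\tau E(\gamma)$ at every critical point.
\end{enumerate}
\end{teo}

\begin{proof}
Define $\pi:M\times\R^r\to M$ by $\pi(m,u)=\Phi_{-u}(m)$. The components of
$\pi^*\theta$ are $\big(\Phi_{-u}^*\theta,-\mu(\theta)\big)$, so \eqref{eq:h}
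gives
\begin{equation}\label{eq:submersion}
\tilde g^*(\pi^*\theta,\pi^*\theta)=g^*(\theta,\theta).
\end{equation}
Thus $\pi$ is a semi-Riemannian submersion onto $(M,g)$, and its fibre
$\Pcal=\pi^{-1}(p)$ is nondegenerate of index $r-k$. Take $\tilde q=(q,0)$. The
map $(z,a)\mapsto(w,u)$, with $w$ as in \eqref{eq:w} and $u(s)=(s-1)a$, is a
diffeomorphism onto the manifold $\Ncal$ of Theorem~\ref{thm:PT}. It carries $F$
to the action of $\tilde g$, and $z=\pi(w,u)$.

It remains to compare the geodesics of $\tilde g$ orthogonal to $\Pcal$ with
those of $g$. This is done for general submersions in \cite{CJP}; here there is a
short argument. Use $(\pi,u)$ as new product coordinates, so that the cotangent
bundle becomes $T^*M\times T^*\R^r$. The translations of $u$ in these coordinates
are isometries of $\tilde g$, so the momentum conjugate to $u$ is conserved. By
\eqref{eq:submersion}, on its zero level the geodesic flow of $\tilde g$ acts on
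$T^*M$ as the geodesic flow $\varphi_s$ of $g$, while $u'=\mu(\theta)$. The
conormal bundle of $\Pcal$ is $T_p^*M\times O$, where $O$ is the zero section of
$T^*\R^r$, and at time $s$ it is carried onto $\varphi_s(T_p^*M)\times O$.
Since $O$ is transverse to the vertical, the second factor contributes neither to
the multiplicities nor to the Maslov index. Now (1) and (2) follow from
Theorem~\ref{thm:PT}.

For (3), note that the integrand of $F$ is a Legendre transform:
\[
\tfrac12h(v+Y_a,v+Y_a)-\tfrac12|a|^2
=\max_\theta\Big[\theta(v)-\tfrac12g^*(\theta,\theta)
-\tfrac12|\mu(\theta)-a|^2\Big].
\]
At a critical point the maximum is attained at $\theta=g(\gamma',\cdot)$, where
$\mu(\theta)=a$. The $\tau$-derivative of the maximum is therefore
$-\frac12(\partial_\tau g^*)(\theta,\theta)
=\frac12(\partial_\tau g)(\gamma',\gamma')$.
\end{proof}

\section{Rotating Spacetimes with Cylindrical Ends}\label{sec:cyl}

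Let a torus $\T$ of dimension $d\ge0$ act on a connected manifold $S$. We fix a
basis $Z_1,\dots,Z_d$ and a norm $\|\cdot\|$ of its Lie algebra $\tfrak$, and we
regard the elements of $\tfrak$ as vector fields on $S$. Let $\sigma$ be a
Riemannian metric on $S$, with norm $|\cdot|$, let $N$ be a positive function and
let $\beta$ be a vector field, all three $\T$-invariant. On $M=\R\times S$ we
consider the Lorentzian metric
\begin{equation}\label{eq:metric}
g=-N^2\dd t^2+\sigma(\dd x+\beta\,\dd t,\dd x+\beta\,\dd t).
\end{equation}

\begin{defin}\label{def:rotating}
We call $(M,g)$ a \emph{rotating spacetime} if the orbits of $\R\times\T$ are
timelike, that is, if at each point of $S$ one has $|\beta-Z|<N$ for some
$Z\in\tfrak$. We call it \emph{cylindrical} if, outside a compact set, $S$ is a
product $\Gamma\times\left]0,+\infty\right[$ with $\Gamma$ compact, $\T$ acts on
the first factor, and $\sigma$, $N$, $\beta$ are invariant under translations of
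the second.
\end{defin}

The field $Z$ may depend on the point, so no Killing field is required to be
timelike everywhere.

Fix $p=(t_p,x_p)$ and $q=(t_q,x_q)$, and put
\[
\Delta t=t_q-t_p,\qquad c_0=1+\tfrac12(\Delta t)^2\sup N^2.
\]
For $\tau\in[0,1]$, let $g_\tau$ be the metric \eqref{eq:metric} with $\tau\beta$
in place of $\beta$, and let $E_\tau$ be its action. Along a geodesic
$\gamma=(t,x)$ of $g_\tau$ from $p$ to $q$, the function $g_\tau(\gamma',\gamma')$
is constant, and $t'=\Delta t$ at some instant. Hence
\begin{equation}\label{eq:lower}
E_\tau(\gamma)>-c_0.
\end{equation}

In the rest of this section $(M,g)$ is a cylindrical rotating spacetime. The
fields
\[
Y_0=\kappa\,\partial_t,\qquad Y_i=\kappa\tau Z_i\quad(1\le i\le d)
\]
are Killing for $g_\tau$, and at each point their span contains a timelike vector
$\partial_t-\tau Z$. By Lemma~\ref{lem:dominate} we can fix $\kappa$ so that they
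dominate $g_\tau$ for all $\tau$. We obtain Riemannian metrics $h_\tau$ and
functionals $F_\tau$ on
\[
X=\Omega_{pq}(M)\times\R^{d+1},
\]
and the constant $r-k$ of Theorem~\ref{thm:index} equals $d$. Since the ends are
cylindrical, the $h_\tau$ are uniformly equivalent to the complete metric
$\dd t^2+\sigma$. Moreover $h_\tau$ and the $Y_i$ are bounded together with their
derivatives, including those in $\tau$.

\subsection{Compactness}

For fixed $\tau$, the map $(z,a)\mapsto(w,a)$ of \eqref{eq:w} embeds $X$ as a
closed submanifold of the product of $\R^{d+1}$ with the manifold of $H^1$ curves
ending at $q$. We give $X$ the induced complete metric
\[
\|(\delta w,\delta a)\|_\tau^2=\|\nabla\delta w\|_{L^2}^2+|\delta a|^2.
\]
Here and in this subsection, norms and covariant derivatives along $w$ refer to
$h_\tau$. Let $W$ be the $L^2$-orthogonal projection of $w'$ onto the parallel
fields along $w$, and set
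\[
R=1+|a|+\|w'\|_{L^2},\qquad\eta=\|w'-W\|_{L^2}.
\]
The quantity $R$ is comparable to $1+|a|+\|z'\|_{L^2}$, uniformly in $\tau$, and
the metrics $\|\cdot\|_\tau$ are uniformly equivalent on sets where $R$ is
bounded.

The field $V$ along $w$ with $\nabla V=w'-W$ and $V(1)=0$ also vanishes at $s=0$.
So it is a tangent vector to $X$ with $\delta a=0$, and
\begin{equation}\label{eq:V}
\|V\|_\tau=\eta,\qquad\dd F_\tau(V)=\eta^2.
\end{equation}
We write $\partial_aF_\tau$ for the gradient of \eqref{eq:F} in $a$, with $z$
fixed. A variation of $a$ with $z$ fixed has $\delta w=(s-1)Y_{\delta a}$, hence
norm at most $CR|\delta a|$. Therefore
\begin{equation}\label{eq:grad}
\eta\le\|\dd F_\tau\|_\tau,\qquad|\partial_aF_\tau|\le CR\,\|\dd F_\tau\|_\tau.
\end{equation}

\begin{lem}\label{lem:key}
There is $\eta_0>0$ such that, at every point of $X\times[0,1]$,
\[
\eta\le\eta_0\ \text{ and }\ |\partial_aF_\tau|\le\eta_0R
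\quad\Longrightarrow\quad\eta_0R^2\le1+\max\{F_\tau,0\}.
\]
\end{lem}

\begin{proof}
The constants below are independent of $\tau$ and of $\eta_0\le1$. Let
$\theta=h_\tau(W,\cdot)$ and $m(s)=\mu\big(\theta(s)\big)$. Since $W$ is parallel
and $Y_i$ is Killing,
\[
m_i'=h_\tau(W,\nabla_{w'}Y_i)=h_\tau(W,\nabla_{w'-W}Y_i).
\]
So the oscillation of $m$ is $O(\eta R)$. Also
\[
\partial_{a_i}F_\tau=\int_0^1h_\tau(w',Y_i)\,\dd s-a_i
=\int_0^1m_i\,\dd s-a_i+O(\eta).
\]
It follows that $m(s)=a+O(\eta_0R)$ for all $s$. The length $|W|$ is constant and
at most $\|w'\|_{L^2}$, so for all $s$
\begin{equation}\label{eq:nearnull}
g_\tau^*(\theta,\theta)=|W|^2-|m|^2\le2F_\tau+C\eta_0R^2.
\end{equation}

Next we use the time function. Since $\mu(\dd t)=(\kappa,0,\dots,0)$, we have
\[
\dd t(W)=g_\tau^*(\dd t,\theta)+\kappa m_0,\qquad
\int_0^1\dd t(w')\,\dd s=\Delta t+\kappa a_0.
\]
Thus the continuous function $g_\tau^*(\dd t,\theta)$ has mean
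$\Delta t+O(\eta_0R)$, and it takes this value at some instant $s_0$. The
quadratic form $g_\tau^*(\theta,\theta)+2N^2g_\tau^*(\dd t,\theta)^2$ is uniformly
positive definite. Evaluating it at $s_0$ and using \eqref{eq:nearnull}, we get
\[
|W|^2\le C\big(1+\max\{F_\tau,0\}+\eta_0R^2\big).
\]
Finally $R\le C(1+|W|+\eta_0R)$, because $|m|\le C|W|$ and
$\|w'\|_{L^2}\le|W|+\eta$. The conclusion follows when $\eta_0$ is small.
\end{proof}

\begin{cor}\label{cor:PS}
A sequence in $X\times[0,1]$ along which $F_\tau$ is bounded above and
$\|\dd F_\tau\|_\tau\to0$ has a convergent subsequence. In particular, each
$F_\tau$ satisfies the Palais--Smale condition.
\end{cor}

\begin{proof}
By \eqref{eq:grad} and Lemma~\ref{lem:key}, $\eta\to0$ and $R$ is bounded. The
curves $w$ and the parallel fields $W$ are then bounded in $H^1$. Along a
subsequence they converge uniformly, and $a$ and $\tau$ converge. Since
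$w'-W\to0$ in $L^2$, the curves $w$ converge in $H^1$, and so do the curves $z$.
\end{proof}

\subsection{Continuation to a static metric}

\begin{lem}\label{lem:continuation}
Let $A,B\ge1$ and $L_0=2e^A$. Suppose that $|\partial_\tau F_\tau|<A(1+|F_\tau|)$
at every critical point of every $F_\tau$ with $|F_\tau|\le L_0B+1$. Then there is
a diffeomorphism $\Psi$ of $X$ such that, if $f_1$ and $f_2$ denote $F_0$ and
$F_1\circ\Psi$ in either order,
\[
\{f_1<c\}\subset\{f_2<L_0c\},\qquad\{f_1<-L_0c\}\subset\{f_2<-c\}
\qquad(1\le c\le B).
\]
\end{lem}

\begin{proof}
Let $\mathcal W\subset X\times[0,1]$ be the set where $|F_\tau|\le L_0B+1$. On
$\mathcal W$ we have $R\le C(1+|a|)$ and $|\partial_\tau F_\tau|\le CR^2$. We claim
that there are a constant $C$ and a continuous function $\phi$ such that, at each
point of $\mathcal W$, some tangent vector $U$ to $X$ satisfies
\begin{equation}\label{eq:U}
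|\partial_\tau F_\tau+\dd F_\tau(U)|<A(1+|F_\tau|),\quad
|\dd a(U)|<C(1+|a|),\quad\|U\|_0<\phi(|a|).
\end{equation}
If $|\partial_\tau F_\tau|<A(1+|F_\tau|)$ we take $U=0$. Otherwise we solve
$\dd F_\tau(U)=-\partial_\tau F_\tau$ in one of three ways. By
Lemma~\ref{lem:key}, at least one of them applies.
\begin{itemize}
\item If $|\partial_aF_\tau|>\eta_0R$, we keep $z$ fixed and move $a$ along
$\partial_aF_\tau$. Then $|\dd a(U)|\le CR$.
\item If $\eta>\eta_0$, we take a multiple of the field $V$ of \eqref{eq:V}. Then
$\dd a(U)=0$.
\item If $\eta_0R^2\le L_0B+2$, we take a multiple of the gradient of $F_\tau$. By
Corollary~\ref{cor:PS} and the hypothesis, this gradient is bounded away from zero
at the points under consideration, so $U$ is bounded.
\end{itemize}
In each case $\|U\|_0$ is bounded in terms of $R$, which proves the claim.

The conditions \eqref{eq:U} are open, and convex in $U$. A partition of unity
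gives a smooth $\tau$-dependent vector field that satisfies them on
$\mathcal W$. We multiply it by a cutoff function of $F_\tau$ that equals $1$ for
$|F_\tau|\le L_0B$ and $0$ for $|F_\tau|\ge L_0B+\frac12$, and we extend it by
zero. Along its trajectories $|a|$ is bounded, by the second inequality in
\eqref{eq:U}, and then the speed is bounded, by the third. So its flow exists on
$[0,1]$ in both directions. Let $\Psi$ be the flow from $\tau=0$ to $\tau=1$.

Along a trajectory, $\log(1+|F_\tau|)$ varies with speed at most $A$ as long as
$|F_\tau|\le L_0B$. For $c\ge1$ we have $\log(1+L_0c)-\log(1+c)>A$. Hence $F_\tau$
cannot cross $[c,L_0c]$ or $[-L_0c,-c]$ in either direction when $1\le c\le B$.
\end{proof}

For $c\ge-c_0$ we define
\[
\Hcal^\tau_i(c)=H_{i+d}\big(\{F_\tau<c\},\{F_\tau<-c_0\}\big).
\]
By \eqref{eq:lower}, Corollary~\ref{cor:PS} and the deformation lemma, the level
$-c_0$ can be replaced by any lower one without changing these groups. The metric
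$g_0$ is static, and its groups are computed by the functional of \cite{BFG1},
\[
J(x)=\frac12\int_0^1|x'|^2\,\dd s-\frac{(\Delta t)^2}{2I(x)},\qquad
I(x)=\int_0^1N(x)^{-2}\,\dd s,\qquad x\in\Omega_{x_px_q}(S).
\]

\begin{lem}\label{lem:static}
There are isomorphisms $\Hcal^0_i(c)\cong H_i(\{J<c\})$ that commute with the
inclusions of sublevels.
\end{lem}

\begin{proof}
Write $z=(t,x)$ and $a=(a_0,\hat a)\in\R\times\R^d$. Then
\[
F_0=\frac12\int_0^1|x'|^2\,\dd s
+\frac12\Big[\int_0^1\frac{(t'+\kappa a_0)^2}{\kappa^2-N^{-2}}\,\dd s-a_0^2\Big]
-\frac12|\hat a|^2.
\]
By the Cauchy--Schwarz inequality, the minimum of the bracket over $t$ is
$(\Delta t+\kappa a_0)^2/(\kappa^2-I)-a_0^2$. Thus, for fixed $x$, the bracket is
a strictly convex quadratic function of $(t,a_0)$. Its minimum is
$-(\Delta t)^2/I$, and the minimum point depends continuously on $x$. Moving
$(t,a_0)$ linearly to that point retracts every sublevel of $F_0$ onto the
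corresponding sublevel of $G(x,\hat a)=J(x)-\frac12|\hat a|^2$.

Since $J>-c_0$, both $\{G<-c_0\}$ and $\{G<c,\ \hat a\ne0\}$ have the form
$\{|\hat a|>f(x)\}$ with $f\ge0$ continuous. So the inclusion of the first set in
the second is a homotopy equivalence. By excision,
\[
\Hcal^0_i(c)\cong H_{i+d}\big(\{J<c\}\times(\R^d,\R^d\setminus\{0\})\big)
\cong H_i(\{J<c\}).\qedhere
\]
\end{proof}

Let $\Omega^c$ be the set of $x\in\Omega_{x_px_q}(S)$ with
$\frac12\int_0^1|x'|^2\,\dd s<c$. For $c\le c'$ we set
\begin{equation}\label{eq:ranks}
\begin{split}
b_i(c,c')&=\operatorname{rank}\big(H_i(\Omega^c)\to H_i(\Omega^{c'})\big),\\
r_i(c,c')&=\operatorname{rank}\big(\Hcal^1_i(c)\to\Hcal^1_i(c')\big).
\end{split}
\end{equation}
The main result of the section compares these numbers. It is essential that the
constant $L$ in it does not depend on $\kappa$ or $\eta_0$.

\begin{prop}\label{prop:compare}
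Let $A\ge1$, $L=8c_0e^{2A}$ and $B\ge L$. Suppose that
$|\partial_\tau E_\tau(\gamma)|<A\big(1+|E_\tau(\gamma)|\big)$ for every $\tau$ and
every geodesic $\gamma$ of $g_\tau$ from $p$ to $q$ with $E_\tau(\gamma)\le LB$.
Then, for $L\le c\le c'\le B$,
\begin{equation}\label{eq:compare}
b_i(c/L,Lc')\le r_i(c,c'),\qquad
r_i(c,c')\le b_i(Lc,c'/L)\quad\text{if }c'\ge L^2c.
\end{equation}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:index}, Lemma~\ref{lem:continuation} applies. Note that
$L=2c_0L_0^2$. Using the lower levels $-L_0^2c_0$, $-L_0c_0$ and $-c_0$ in turn,
the maps $\Psi$ and $\Psi^{-1}$ give homomorphisms
\begin{gather*}
\Hcal^0_i(c/L_0)\to\Hcal^1_i(c)\to\Hcal^1_i(c')\to\Hcal^0_i(L_0c'),\\
\Hcal^1_i(c)\to\Hcal^0_i(L_0c)\to\Hcal^0_i(c'/L_0)\to\Hcal^1_i(c'),
\end{gather*}
the second row being defined when $c'\ge L^2c$. In each row the middle map and
the composite are induced by inclusions. Now use Lemma~\ref{lem:static} and the
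inclusions $\Omega^l\subset\{J<l\}\subset\Omega^{2l}$, valid for $l\ge c_0$.
\end{proof}

\section{The Morse Relations}\label{sec:morse}

We now allow horizons and general ends.

\begin{defin}\label{def:exterior}
A rotating spacetime is a \emph{regular exterior} if $S$ is the interior of a
manifold $\overline S$ with compact, possibly empty, boundary, and the following
conditions hold.
\begin{itemize}
\item[(a)] The action of $\T$ and the data $\sigma$, $N$, $\beta$ extend smoothly
to $\overline S$. The extension of $\sigma$ is a Riemannian metric that makes
$\overline S$ a complete metric space, and $N$ is bounded.
\item[(b)] Each component $\Sigma$ of $\partial\overline S$ is totally geodesic,
and $N=0$, $\dd N\ne0$ along $\Sigma$. There is $Z_\Sigma\in\tfrak$ such that
$\beta-Z_\Sigma$ and its first derivatives vanish along $\Sigma$.
\item[(c)] Outside a compact invariant set, $\overline S$ is the disjoint union of
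two open sets $\Sfar$ and $\Sthin$, possibly empty. There are $\delta>0$ and
$Z_*\in\tfrak$ with the following properties. On $\Sfar$,
\begin{equation}\label{eq:far}
N\ge\delta,\qquad|\beta|\le(1-\delta)N.
\end{equation}
On $\Sthin$ the fields $Z_1,\dots,Z_d$ are bounded, and at each point there is
$Z\in\tfrak$ with
\begin{equation}\label{eq:thin}
|\beta-Z|\le(1-\delta)N,\qquad\|Z-Z_*\|\le N/\delta.
\end{equation}
\end{itemize}
\end{defin}

As we will see in Section~\ref{sec:bh}, condition (b) holds at every bifurcate
Killing horizon, \eqref{eq:far} holds in asymptotically flat regions, and
\eqref{eq:thin} describes the infinite throat of an extremal horizon. The angular
velocities $Z_\Sigma$ of different horizons are unrelated to each other and to
$Z_*$.

Let $b_i$ be the Betti numbers of the based loop space $\Omega M$, so that
$\mathfrak P_\lambda(\Omega M;\K)=\sum b_i\lambda^i$.

\begin{teo}[Morse relations for geodesics in regular exteriors]\label{thm:main}
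Let $(M,g)$ be a regular exterior and let $p,q\in M$.
\begin{enumerate}
\item There is a geodesic in $M$ from $p$ to $q$. If $M$ is not contractible,
there are spacelike geodesics from $p$ to $q$ of arbitrarily large length.
\item Suppose that $p$ and $q$ are not conjugate along any geodesic of $M$. Then
only finitely many geodesics from $p$ to $q$ have action below a given level, and
all geodesics from $p$ to $q$ have Maslov index at least $-d$. If $n_i$ is the
number of those with Maslov index $i$, then
\[
\sum_{i\ge-d}n_i\lambda^i=\mathfrak P_\lambda(\Omega M;\K)+(1+\lambda)Q(\lambda),
\]
where $Q(\lambda)=\sum_{i\ge-d}Q_i\lambda^i$ has coefficients in
$\N\cup\{+\infty\}$.
\item Suppose in addition that $M$ is homotopy equivalent to a finite simply
connected complex. Then there is a constant $C$ such that, for each $i\ge0$, at
least $b_i$ geodesics from $p$ to $q$ have Maslov index $i$ and action at most
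$C(i+1)^2$.
\end{enumerate}
\end{teo}

By Sard's theorem, the hypothesis of (2) holds for every $p$ and almost every $q$.
Before giving the proof, we show that the assumption of timelike orbits cannot be
dropped, even when $S$ is compact.

\begin{example}
Let $S$ be the circle, $d=0$, and $g=-\dd t^2+(\dd x+\beta\,\dd t)^2$ with
$\beta=2\sin x$. Along a geodesic, $e=\beta x'-(1-\beta^2)t'$ is constant. A
geodesic from $\{\beta>1\}$ to $\{\beta<-1\}$ would contain an arc that crosses a
component of $\{|\beta|<1\}$. At the two ends of this arc $x'=e$ and $x'=-e$.
These values cannot have opposite signs, so $e=0$. Then
$t=\int\beta(1-\beta^2)^{-1}\dd x$ is unbounded on the arc, which is absurd. So
this spacetime is not geodesically connected.
\end{example}

\subsection{Cylindrical approximations}\label{sub:approx}

Let $\rho$ be the distance from $\partial\overline S$. For small $\rho_0>0$, each
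boundary component has an equivariant collar $\Sigma\times[0,\rho_0[$, which
contains neither $x_p$ nor $x_q$, and on which $\sigma=\dd\rho^2+\sigma_\rho$. By
condition (b),
\begin{equation}\label{eq:collardata}
C^{-1}\le N/\rho,\ \partial_\rho N\le C,\qquad
\partial_\rho\sigma_\rho=O(\rho),\qquad\beta-Z_\Sigma=\rho^2\beta_\Sigma,
\end{equation}
with $\beta_\Sigma$ smooth up to the boundary. We take $\rho_0$ so small that
$|\beta-Z_\Sigma|<N$ in the interior of the collar and that any two metrics
$\sigma_\rho$ are within a factor $2$ of each other. It will be decreased once
more in Lemma~\ref{lem:collar}.

We may assume that the compact set in (c) contains $x_p$, $x_q$ and a
neighborhood of the closed collars. From now on $\Sthin$ denotes the whole
complement of $\Sfar$ and of the collars. This adds to $\Sthin$ a compact subset
of $S$, so \eqref{eq:thin} still holds, with a smaller $\delta$.

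Let $0<\varepsilon\le\rho_0/8$. Choose a smooth $\psi:\R\to\R$ with
$0\le\dot\psi\le1$ such that $\psi(\rho)=\varepsilon$ for $\rho\le0$ and
$\psi(\rho)=\rho$ for $\rho\ge2\varepsilon$. Fix also a smooth $\chi:\R\to[0,1]$
equal to $0$ on $\left]-\infty,2\right]$ and to $1$ on $\left[4,+\infty\right[$.
We replace each collar by $\Sigma\times\left]-\infty,\rho_0\right[$, still called
a collar, with the data
\begin{equation}\label{eq:newcollar}
\dd\rho^2+\sigma_{\psi(\rho)},\qquad N\big(\cdot,\psi(\rho)\big),\qquad
Z_\Sigma+\chi(\rho/\varepsilon)(\beta-Z_\Sigma).
\end{equation}
The resulting manifold $S^+$ is diffeomorphic to $S$, and it is complete.

Next let $D\subset\overline S$ be a large compact connected invariant domain with
smooth frontier $\Gamma$, for instance a component of a regular sublevel of an
invariant proper function. Identify a neighborhood of $\Gamma$ equivariantly with
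$\Gamma\times\left]-1,1\right[$, so that $D$ corresponds to $v\le0$ in the second
coordinate. We replace the complement of $D$ by
$\Gamma\times\left]0,+\infty\right[$. At $(y,v)$ we give $\sigma$, $N$, $\beta$ the
components that they had at $(y,\vartheta(v))$. Here $\vartheta$ is smooth,
$0\le\vartheta\le\frac12$, $\vartheta(v)=v$ near $0$, and $\vartheta$ is constant
for $v\ge1$. Each new cylinder is assigned to $\Sfar$ or to $\Sthin$ according to
where its base lies. The bounds in (c) are pointwise, so they hold with the same
constants.

In this way we obtain a cylindrical rotating spacetime $M_{\varepsilon,D}$. It
coincides with $M$ over $D\setminus\{\rho<4\varepsilon\}$, and $\sup N$ has not
increased. We can therefore use the constant $c_0$ of $M$ for all these
spacetimes.

\subsection{A priori estimates}\label{sub:apriori}

In this subsection $\gamma=(t,x)$ is a geodesic of $g_\tau$ from $p$ to $q$,
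either in $M_{\varepsilon,D}$ or in $M$. In the second case we put
$\varepsilon=0$, $\psi(\rho)=\rho$ and $\chi=1$. \emph{All constants are
independent of $\gamma$, $\tau$, $\varepsilon$ and $D$.} Set
\[
\xi=x'+\tau\beta\,t',\qquad\nu=Nt',\qquad
\ell=\sqrt{\max\{2E_\tau(\gamma),0\}},\qquad\Lambda=1+\ell.
\]
Since $g_\tau(\gamma',\gamma')=|\xi|^2-\nu^2$ is constant,
\begin{equation}\label{eq:xi}
|\xi|\le|\nu|+\ell.
\end{equation}

The first lemma says that the horizons behave as convex boundaries. Its main
step, inequality \eqref{eq:rho}, is of the type used for static metrics in
\cite{BFG2}.

\begin{lem}\label{lem:collar}
If $\rho_0$ is small enough, there is a constant $C_1$ with the following
property. If $4\varepsilon<\rho_0e^{-C_1\ell}$, then $\rho\ge\rho_0e^{-C_1\ell}$
and $|t'|\le C\ell$ whenever $x$ lies in a collar.
\end{lem}

\begin{proof}
For a vector field $V$ on $S$, the derivative of $g_\tau(\gamma',V)$ is
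$\frac12(\mathcal L_Vg_\tau)(\gamma',\gamma')$, where $\mathcal L_V$ is the Lie
derivative. Explicitly,
\begin{equation}\label{eq:Noether}
\sigma(\xi,V)'=-N\,V(N)\,t'^2+\tfrac12(\mathcal L_V\sigma)(\xi,\xi)
+\sigma\big(\xi,[V,\tau\beta]\big)\,t'.
\end{equation}
In a collar write $\tau\beta=\tau Z_\Sigma+\zeta$. The momentum of $\gamma$ with
respect to the Killing field $\partial_t-\tau Z_\Sigma$ is the constant
\begin{equation}\label{eq:eSigma}
e_\Sigma=-N^2t'+\sigma(\xi,\zeta).
\end{equation}

Consider first the region $\rho\ge2\varepsilon$. By \eqref{eq:collardata} and
\eqref{eq:newcollar}, $\zeta=O(\rho^2)$ and its first derivatives are $O(\rho)$.
The invariant function $f=\dd\rho(\zeta)/N^2$ is bounded, and $\dd f=O(1/\rho)$.
Take $V=\zeta$ in \eqref{eq:Noether}. Since $[\zeta,\tau\beta]=0$, it follows from
\eqref{eq:eSigma} that $(N^2t')'=O(\rho^3t'^2+\rho|\xi|^2)$. Moreover
$f'=\dd f(\xi-\zeta t')=O(|\xi|/\rho+\rho|t'|)$. Now take $V=\partial_\rho$, for
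which $\sigma(\xi,V)=\rho'+fN^2t'$. We obtain
\[
\rho''=-N(\partial_\rho N)\,t'^2+\rho\,O\big(|\xi|^2+|\xi||t'|+\rho^2t'^2\big).
\]
In the region $\rho\le2\varepsilon$ we have $\zeta=0$, and \eqref{eq:Noether} with
$V=\partial_\rho$ gives directly
$\rho''\le\psi\dot\psi\,(C|\xi|^2-t'^2/C)$, where $\psi$ and $\dot\psi$ are
evaluated at $\rho$. By \eqref{eq:xi}, $|\xi|\le C\rho_0|t'|+\ell$. So, if $\rho_0$
is small, in the whole collar
\begin{equation}\label{eq:rho}
\rho''\le\psi\dot\psi\,\big(C_1^2\ell^2-t'^2/C_1\big).
\end{equation}

Consider a maximal interval on which $x$ lies in the collar. At its endpoints
$\rho=\rho_0$. Let $\rho_*$ be the minimum of $\rho$ on the interval, attained at
$s_*$. By \eqref{eq:rho}, the function $\rho'^2-C_1^2\ell^2\psi(\rho)^2$ does not
increase where $\rho'>0$. It is nonpositive where $\rho'=0$. Hence
$\rho'\le C_1\ell\,\psi(\rho)$ for $s\ge s_*$. It follows that
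$\psi(\rho)'\le C_1\ell\,\psi(\rho)$, and so $\rho_0\le e^{C_1\ell}\psi(\rho_*)$. By
the hypothesis $\psi(\rho_*)>4\varepsilon$. Therefore
$\rho_*=\psi(\rho_*)\ge\rho_0e^{-C_1\ell}$.

At $s_*$ we have $\rho''\ge0$ and $\dot\psi=1$, so \eqref{eq:rho} gives
$|t'(s_*)|\le C\ell$. By \eqref{eq:eSigma}, $|e_\Sigma|\le C\rho_*^2\ell$. At any
other point of the interval, \eqref{eq:eSigma} then yields
$N^2|t'|\le C\rho^2\big(\ell+\rho_0|t'|\big)$. For small $\rho_0$ this implies
$|t'|\le C\ell$.
\end{proof}

\begin{lem}\label{lem:apriori}
If $4\varepsilon<\rho_0e^{-C_1\ell}$, then
$|\partial_\tau E_\tau(\gamma)|\le C\Lambda^2$. Moreover, there is a curve $y$ of
length at most $C\Lambda$ with $y(0)=x_p$ and $y(s)\in\T\cdot x(s)$ for all $s$.
\end{lem}

\begin{proof}
The conserved momenta of $\gamma$ are
\[
e=g_\tau(\gamma',\partial_t)=-N\nu+\tau\sigma(\xi,\beta),\qquad
j(Z)=g_\tau(\gamma',Z)=\sigma(\xi,Z)\quad(Z\in\tfrak).
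\]
We begin by bounding them. Note that $N$ and $\beta$ are bounded everywhere, and
that the fields $Z_i$ are bounded outside $\Sfar$. At some instant $s_0$ we have
$t'=\Delta t$, hence $|\nu|\le C$. By \eqref{eq:xi}, $|e|\le C\Lambda$. On the
closure of $\Sfar$, \eqref{eq:far} gives $N|\nu|\le|e|+(1-\delta)N(|\nu|+\ell)$, so
$|\nu|\le C\Lambda$ there. Together with Lemma~\ref{lem:collar}, this shows that
\begin{equation}\label{eq:outside}
|t'|+|\nu|+|\xi|\le C\Lambda\qquad\text{whenever }x\notin\Sthin.
\end{equation}
There is an instant at which $x\notin\Sfar$ and $|\nu|\le C\Lambda$. Indeed, either
$s_0$ is such an instant, or $x$ meets the frontier of $\Sfar$ before $s_0$.
Evaluating $j$ at that instant, we get $|j(Z)|\le C\Lambda\|Z\|$.

Next put $e_*=e-\tau j(Z_*)$, so that $|e_*|\le C\Lambda$. At a point of $\Sthin$,
with $Z$ as in \eqref{eq:thin},
\[
N\nu+e_*=\tau\sigma(\xi,\beta-Z)+\tau j(Z-Z_*).
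\]
Multiplying by $t'=\nu/N$, we find
$\nu^2+e_*t'\le(1-\delta)\nu^2+C\Lambda|\nu|$. Thus
\[
\tfrac12\delta\,\nu^2+e_*t'\le C\Lambda^2.
\]
By \eqref{eq:outside}, this inequality holds outside $\Sthin$ as well. The
integral of $e_*t'$ is $e_*\Delta t$, and therefore
\begin{equation}\label{eq:L2}
\int_0^1\big(\nu^2+|\xi|^2\big)\,\dd s\le C\Lambda^2.
\end{equation}

Now we write
\[
\partial_\tau E_\tau(\gamma)=\int_0^1\sigma(\xi,\beta)\,t'\,\dd s
=j(Z_*)\Delta t+\int_0^1\big(\sigma(\xi,\beta)-j(Z_*)\big)\,t'\,\dd s.
\]
On $\Sthin$ we have $|\beta-Z_*|\le CN$, so the last integrand is
$O(|\xi||\nu|)$. Elsewhere it is $O(\Lambda^2)$ by \eqref{eq:outside}. The first
assertion follows from \eqref{eq:L2}.

Finally, let $\alpha(s)$ be the integral of $t'$ over those instants of $[0,s]$ at
which $x\in\Sthin$, and let $y(s)=\exp\big(\tau\alpha(s)Z_*\big)\cdot x(s)$. Almost
everywhere, $|y'|$ equals $|\xi-\tau(\beta-Z_*)t'|$ when $x\in\Sthin$, and
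$|\xi-\tau\beta t'|$ otherwise. By \eqref{eq:outside} and \eqref{eq:L2}, $y$ has
length at most $C\Lambda$.
\end{proof}

\subsection{Passage to the limit}

From now on the numbers $b_i(c,c')$ of \eqref{eq:ranks} refer to one fixed complete
Riemannian manifold, namely $S^+$ with $\varepsilon=\rho_0/8$. We allow
$c'=+\infty$. By the approximation with broken geodesics \cite[\S16]{Mi}, the sum
$\sum_ib_i(c,c')$ is finite when $c<c'$. Homology commutes with increasing unions
of open sets, and $S^+$ is homotopy equivalent to $M$. Hence
\begin{equation}\label{eq:limits}
\lim_{c'\to\infty}b_i(c,c')=b_i(c,\infty),\qquad
\lim_{c\to\infty}b_i(c,\infty)=b_i.
\end{equation}

\begin{prop}\label{prop:approx}
There is a constant $L\ge1$ such that, for every $B\ge L$, one can choose
$\varepsilon$ and $D$ with the following properties.
\begin{enumerate}
\item The spacetimes $M$ and $M_{\varepsilon,D}$ have the same geodesics from $p$
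to $q$ of action at most $B$, and their metrics agree near these geodesics.
\item The ranks $r_i$ of $M_{\varepsilon,D}$ and the ranks $b_i$ of $S^+$ satisfy
\eqref{eq:compare} for $L\le c\le c'\le B$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:apriori} there is $A\ge1$ such that
$|\partial_\tau E_\tau|<A(1+|E_\tau|)$ for all geodesics to which that lemma
applies. Let $L=16c_0e^{2A}$. Given $B$, choose $\varepsilon$ so small that
Lemmas~\ref{lem:collar} and \ref{lem:apriori} apply to all geodesics of action at
most $LB$. These geodesics avoid $\{\rho\le4\varepsilon\}$. If $D$ is large, the
corresponding curves $y$ cannot reach $\Gamma$. Since $D$ is invariant, the
geodesics stay over its interior. This holds both in $M$ and in
$M_{\varepsilon,D}$, which proves (1).

Proposition~\ref{prop:compare} applies to $M_{\varepsilon,D}$ with the constant
$L/2$. If $D$ is large, the curves from $x_p$ of Riemannian action less than $2LB$
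do not reach $\Gamma$. On such curves, the action in the slice of
$M_{\varepsilon,D}$ and the action in the fixed manifold $S^+$ are within a factor
$2$ of each other. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Morse theory on Hilbert manifolds \cite{Pa} for the functionals $F_1$ of the
approximations given by Proposition~\ref{prop:approx}. By
Theorem~\ref{thm:index}, their critical points at levels up to $B$ are the
geodesics of $M$ of action up to $B$. For nondegenerate ones, the Morse index is
the Maslov index plus $d$.

(1) For large $c$ and $B=c$ we have $r_0(c,c)\ge b_0(c/L,\infty)\ge1$. So $F_1$
has a critical value in $[-c_0,c]$, and $p$ and $q$ are joined by a geodesic of
$M$.

Suppose that all geodesics from $p$ to $q$ have action less than some $c\ge L$.
Take $c'\ge L(Lc+1)$ and $B=c'$. Then $F_1$ has no critical value in $[c,c']$, so
\[
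b_i(c'/L,\infty)\le r_i(c',c')=r_i(c,c')\le b_i(Lc,Lc+1).
\]
Letting $c'\to\infty$, we see that $\sum_ib_i$ is finite for every field $\K$. In
particular $\pi_1(M)$ is finite. By Serre's theorem \cite{Se}, if a simply
connected manifold has nonzero reduced homology over $\K$, then its loop space has
nonzero homology in infinitely many degrees. So the universal cover of $M$ is
acyclic over every field, hence contractible. A nontrivial finite group cannot act
freely on a contractible manifold. Thus $M$ is contractible.

(2) The finiteness statement follows from nondegeneracy and
Corollary~\ref{cor:PS}. The bound $\iMaslov\ge-d$ holds because a Morse index is
nonnegative. Choose levels $-c_0=l_0<l_1<\cdots$ tending to $+\infty$, none of
which is the action of a geodesic from $p$ to $q$, with at most one such action
value between consecutive levels. Let $n_i(l_n)$ be the number of geodesics of
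Maslov index $i$ and action less than $l_n$. For an approximation with $B>l_n$,
let
\[
k_{i,m}=r_i(l_{m-1},l_{m-1})-r_i(l_{m-1},l_m)\qquad(1\le m\le n)
\]
be the dimension of the kernel of $\Hcal^1_i(l_{m-1})\to\Hcal^1_i(l_m)$. The group
$H_{i+d}(\{F_1<l_m\},\{F_1<l_{m-1}\})$ has dimension $n_i(l_m)-n_i(l_{m-1})$. The
exact sequences of the triples, summed over $m$, give
\begin{equation}\label{eq:count}
n_i(l_n)=r_i(l_n,l_n)+\sum_{m=1}^n\big(k_{i,m}+k_{i-1,m}\big).
\end{equation}

The integers $r_i(l_m,l_n)$ may depend on the approximation, but they are bounded
by $n_i(l_m)$. By a diagonal argument, each of them is eventually constant along
some sequence of approximations with $B\to\infty$. We keep the same notation for
the limiting values. They satisfy \eqref{eq:count}, and they satisfy
\eqref{eq:compare} with no upper bound on the levels. Put $Q_i=\sum_mk_{i,m}$,
which is zero for $i<-d$. We must show that $n_i=b_i+Q_i+Q_{i-1}$.

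If $Q_i=+\infty$, then $n_i=+\infty$ by \eqref{eq:count}, and there is nothing to
prove. Otherwise $k_{i,m}=0$ for all large $m$. The corresponding maps are then
injective in the approximations, so $r_i(l_m,l_n)=r_i(l_m,l_m)$ for large $m$ and
all $n\ge m$. Letting $n\to\infty$ in \eqref{eq:compare}, we get
\[
b_i(l_m/L,\infty)\le r_i(l_m,l_m)\le b_i(Ll_m,\infty).
\]
By \eqref{eq:limits}, $r_i(l_m,l_m)\to b_i$. The desired identity is now the limit
of \eqref{eq:count}.

(3) Gromov's theorem \cite[Theorem~7.3]{Gr} says that, on a closed simply connected
Riemannian manifold, every homology class of degree $i$ of the loop space is
represented by loops of length $O(i+1)$. The double of a regular neighborhood of
our finite complex, in a Euclidean space of large dimension, is such a manifold,
and it retracts onto the complex. It therefore has a Lipschitz map to $S^+$ that
is onto on the homology of loop spaces. After appending fixed paths and
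parametrizing with constant speed, we obtain $C_2\ge1$ such that
$b_i\big(C_2(i+1)^2,\infty\big)=b_i$ for all $i$. For $c=B=LC_2(i+1)^2$,
\eqref{eq:compare} gives $r_i(c,c)\ge b_i$. So $F_1$ has at least $b_i$ critical
points of index $i+d$ below the level $c$.
\end{proof}

\section{Geodesics outside Black Holes}\label{sec:bh}

\subsection{Black holes with bifurcate horizons}

Let $\R\times\T$ act by isometries on a connected spacetime $(\widehat M,g)$ of
any dimension, and let $T$ be the generator of the factor $\R$. Let $\overline S$
be a connected $\T$-invariant spacelike hypersurface with compact boundary and
interior $S$. We assume that $T$ is transverse to $S$ and that its flow maps
$\R\times S$ diffeomorphically onto an open set $M$, the \emph{exterior}. Along
$\overline S$ we write $T=N\mathbf n+\beta$, where $\mathbf n$ is the unit normal
for which $N>0$ on $S$. The metric of $M$ then has the form \eqref{eq:metric}.

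\begin{teo}\label{thm:bifurcate}
Assume that:
\begin{itemize}
\item each component $\Sigma$ of $\partial\overline S$ is a bifurcation surface,
that is, a Killing field $T-Z_\Sigma$ with $Z_\Sigma\in\tfrak$ vanishes on
$\Sigma$;
\item $\overline S$ is complete and has finitely many ends, on each of which $N$
tends to a positive constant and $|\beta|$ tends to zero;
\item the orbits of $\R\times\T$ in $M$ are timelike.
\end{itemize}
Then $M$ is a regular exterior, so all the conclusions of Theorem~\ref{thm:main}
hold for it.
\end{teo}

\begin{proof}
Only condition (b) needs an argument. The Killing field $V=T-Z_\Sigma$ vanishes on
$\Sigma$ but not identically. So at each point of $\Sigma$ the skew endomorphism
$\nabla V$ is nonzero and kills $T\Sigma$. It is thus a nonzero multiple of the
boost of the plane spanned by $\mathbf n$ and $\partial_\rho$. In particular
$\Sigma$ is open in the zero set of $V$. Hence it is totally geodesic in
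$\widehat M$, and so in $\overline S$. Since $V=N\mathbf n+(\beta-Z_\Sigma)$, both
$N$ and $\beta-Z_\Sigma$ vanish on $\Sigma$. There $\nabla_{\partial_\rho}V$ is a
nonzero multiple of $\mathbf n$. Comparing components, we get
$\partial_\rho N\ne0$ and $\nabla_{\partial_\rho}(\beta-Z_\Sigma)=0$.
\end{proof}

The second hypothesis covers asymptotically flat and Kaluza--Klein ends. The
third is a standard property of stationary axisymmetric black holes; see
\cite[Theorem~6.1]{Chr} for general conditions that imply it. It is automatic when
$\beta$ is tangent to the orbits of $\T$, as it is for the explicit solutions
mentioned below.

\begin{example}
For a black ring, such as that of Emparan and Reall (see \cite{CC} for its global
structure), $S$ is the complement in $\R^4$ of a tubular neighborhood of a circle.
It is homotopy equivalent to $\mathbb S^2\vee\mathbb S^3$, so
$\mathfrak P_\lambda(\Omega M;\K)=(1-\lambda-\lambda^2)^{-1}$. Thus the numbers
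$n_i$ are bounded below by the Fibonacci numbers. If instead $S$ is the complement
of $k$ disjoint balls in $\R^3$, as for a configuration of $k$ black holes, then
$n_i\ge k^i$. For the ring, and for $k\ge2$, Theorem~\ref{thm:main}(3) shows that
the number of spacelike geodesics of length at most $\ell$ between two non
conjugate events grows at least exponentially with $\ell$.
\end{example}

\subsection{The Kerr--Newman and Kerr--de Sitter families}

Consider the solution with mass $m>0$, rotation parameter $a$, charge $e$ and
cosmological constant $3\alpha\ge0$. In Boyer--Lindquist coordinates, put
\begin{gather*}
\Delta_r=(r^2+a^2)(1-\alpha r^2)-2mr+e^2,\qquad
\Delta_\theta=1+\alpha a^2\cos^2\theta,\qquad\Xi=1+\alpha a^2,\\
\varrho^2=r^2+a^2\cos^2\theta,\qquad
\Pi=(r^2+a^2)^2\Delta_\theta-a^2\Delta_r\sin^2\theta.
\end{gather*}
The exterior has $S=\left]r_+,r_c\right[\times\mathbb S^2$, where
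$0<r_+<r_c\le+\infty$ and $\left]r_+,r_c\right[$ is a maximal interval on which
$\Delta_r>0$. Its metric is \eqref{eq:metric} with $\beta=-\omega\,\partial_\phi$
and
\begin{gather*}
\sigma=\varrho^2\Big(\frac{\dd r^2}{\Delta_r}
+\frac{\dd\theta^2}{\Delta_\theta}\Big)
+\frac{\Pi\sin^2\theta}{\Xi^2\varrho^2}\,\dd\phi^2,\\
N^2=\frac{\varrho^2\Delta_r\Delta_\theta}{\Pi},\qquad
\omega=\frac{a\,\Xi\big((r^2+a^2)\Delta_\theta-\Delta_r\big)}{\Pi}.
\end{gather*}

\begin{teo}[Morse relations for geodesics in the Kerr family]\label{thm:Kerr}
In each of these exteriors, extremal or not, any two events are joined by
infinitely many spacelike geodesics. For two non conjugate events,
\[
\sum_{i\ge-1}n_i\lambda^i=\frac1{1-\lambda}+(1+\lambda)Q(\lambda),
\]
where $Q$ has coefficients in $\N\cup\{+\infty\}$. Moreover, for each $i\ge0$ they
are joined by a geodesic of Maslov index $i$ and action $O\big((i+1)^2\big)$.
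\end{teo}

\begin{proof}
We check Definition~\ref{def:exterior}, with $d=1$. The function
$r^2+a^2-\Delta_r$ is increasing for $r>0$ and positive at $r_+$. Hence $\Pi>0$
for $r\ge r_+$. The orbits are timelike because $\beta$ is a multiple of
$\partial_\phi$. At an endpoint $r_h$ where $\Delta_r$ vanishes, $\omega$ takes the
constant value $\omega_h=a\,\Xi/(r_h^2+a^2)$.

If $r_h$ is a simple root, we use $v=|r-r_h|^{1/2}$ as a boundary coordinate. Then
$\sigma$ is smooth and invariant under $v\mapsto-v$, the function $N/v$ is smooth
and positive, and $\omega-\omega_h=O(v^2)$. This is condition (b).

If $r_h$ is a double root, the corresponding end is complete and $|\partial_\phi|$
is bounded on it. There $N$ is comparable to $|r-r_h|$, and
$\omega-\omega_h=O(|r-r_h|)$. So \eqref{eq:thin} holds with
$Z=-\omega\,\partial_\phi$ and $Z_*=-\omega_h\partial_\phi$. At most one endpoint is
a double root and none has higher multiplicity, since $\Delta_r$ is either
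quadratic or a quartic whose roots have sum zero.

If $r_c=+\infty$, then $\alpha=0$. This end is complete, with $N\to1$ and
$|\beta|\to0$, so \eqref{eq:far} holds.

Thus Theorem~\ref{thm:main} applies. The exterior is homotopy equivalent to
$\mathbb S^2$, and all the Betti numbers of $\Omega\mathbb S^2$ are equal to $1$.
\end{proof}

\end{document}
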